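# Unramified L-packets and hyperspecial subgroups: a proof by one commutation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra determined how the spherical member of an unramified L-packet changes with the hyperspecial subgroup. We prove his theorem, for every unramified group and every unramified character, from two short lemmas. His surjection is given by the formula $\zeta(y)(w)=\lambda(w^{-1}y-y)$. This number is the commutator of an intertwining operator with conjugation by an element of the adjoint torus.

## 1. Introduction

Let $G$ be an unramified reductive group over a $p$-adic field. The members $\pi_\rho$ of an unramified L-packet are labelled by the characters $\rho$ of a finite group $R_\varphi$. A finite abelian group $\hat\Omega$ permutes the conjugacy classes $[K]$ of hyperspecial subgroups. Mishra [M1, Theorem 1] constructed a canonical surjection $\zeta:\hat\Omega\to\hat R_\varphi$ such that
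$$\pi_{\rho\,\zeta(\omega)}^{\,\omega\cdot[K]}\neq0\iff\pi_\rho^{[K]}\neq0 .$$

**Previous work.** The proof in [M1] builds on Keys [K1] and Reeder. It realizes the R-group as the stabilizer of a point in an alcove. For simply connected, almost simple groups, it computes the eigenvalues of intertwining operators on spherical vectors from explicit words in simple reflections, separately in types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$. It passes to reductive groups by an isogeny argument, and to non-unitary characters by following spherical vectors through Langlands quotients.

To my knowledge, this is the only proof in the literature in full generality. The sequel [M2] describes the R-group uniformly, but quotes the theorem from [M1]. Gao, Shahidi and Szpruch [GSS] study the analogous question for covers of split groups.

A related conjecture of Gan, Gross and Prasad [GGP, §9] describes the action of the adjoint group on L-packets. For unitary principal series of split semisimple groups it follows from Kuo [Ku]. Kaletha [Ka] derives it from endoscopic character identities for tempered packets of quasi-split real groups and $p$-adic symplectic and orthogonal groups.

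**What is new.** The theorem is Mishra's. The contribution here is a short proof of it in full generality, with one formula for $\zeta$ that covers all cases. The proof uses no classification of root systems, no alcoves, no rank-one calculations and no reduction to simply connected or almost simple groups. It never computes with a spherical vector. Besides the facts that define the labelling $\rho\mapsto\pi_\rho$, its only substantial input is Steinberg's connectedness theorem.

The ingredients have classical precedents. Relating R-groups to self-twists on a larger group goes back to Labesse–Langlands [LL] and Gelbart–Knapp [GK]. Computing component groups in a simply connected cover is standard; compare [M2, §4.1].

## 2. The statement

### 2.1. Lattices and hyperspecial subgroups

Let $k$ be a $p$-adic field with residue cardinality $q$ and Frobenius $\sigma$. Let $G$ be an unramified connected reductive $k$-group, with Borel subgroup $B=TU$ defined over $k$. The relative Weyl group $W$ is the group of $\sigma$-fixed elements of the absolute Weyl group. Put
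$$\Lambda=X_*(T)^\sigma,\qquad \Lambda_{\rm ad}=X_*(T_{\rm ad})^\sigma,\qquad \hat\Omega=\operatorname{coker}(\Lambda\to\Lambda_{\rm ad}).$$
The coroot lattice $Q$ embeds in both $X_*(T)$ and $X_*(T_{\rm ad})$. For $y\in\Lambda_{\rm ad}$ and $w\in W$, the element $w^{-1}y-y$ lies in $Q^\sigma$, so we may regard it as an element of $\Lambda$.

Define $\operatorname{val}:T(k)\to\Lambda$ by $\langle\beta,\operatorname{val}t\rangle=\operatorname{ord}\beta(t)$ for $\beta\in X^*(T)$, and similarly for $T_{\rm ad}$. This map is onto, and its kernel is the maximal compact subgroup [B, 9.5]. So unramified characters of $T(k)$ are characters of $\Lambda$. Fix one such character $\lambda$, not necessarily unitary, and let $W_\lambda$ be its stabilizer in $W$.

If $t\in T_{\rm ad}(k)$ and $\omega\in\hat\Omega$ is the class of $\operatorname{val}t$, the action on conjugacy classes of hyperspecial subgroups is
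$$\omega\cdot[K]=[\operatorname{Ad}(t)K].$$
This is the action by translations of the apartment used in [M1]. The opposite sign convention for translations replaces $\zeta$ below by its inverse.

### 2.2. The component group

Let $\hat G\supset\hat T\supset\hat Z$ be the dual group, the dual torus and the centre. We have
$$\hat T/(1-\sigma)\hat T=\operatorname{Hom}(\Lambda,\mathbb C^\times).$$
Choose $s\in\hat T$ representing $\lambda$. The parameter $\varphi=\varphi_\lambda$ sends Frobenius to $s\sigma$. Put
$$S=Z_{\hat G}(s\sigma),\qquad R_\varphi=S/S^\circ\hat Z^\sigma .$$

We need two standard observations. First, each $w\in W$ has a $\sigma$-fixed representative $n_w\in N_{\hat G}(\hat T)$ [B, 6.2]. For $u\in\hat T$, conjugation by $un_w$ sends $s\sigma$ to $u\,\sigma(u)^{-1}w(s)\,\sigma$. Hence
$$w\text{ has a representative in }S\iff w\lambda=\lambda. \tag{1}$$

Second, $(\hat T/\hat Z)^\sigma$ is connected, because $\sigma$ permutes the simple roots, which form a basis of $X^*(\hat T/\hat Z)$. So $(\hat T^\sigma)^\circ$ maps onto it, and
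$$\hat T^\sigma=(\hat T^\sigma)^\circ\hat Z^\sigma\subset S^\circ\hat Z^\sigma. \tag{2}$$

Two representatives of $w$ in $S$ differ by an element of $\hat T^\sigma$. Taking a representative therefore defines a homomorphism
$$W_\lambda\to R_\varphi,\qquad w\mapsto[w].$$
We have $[w]=1$ exactly when $w$ has a representative in $S^\circ$.

### 2.3. The labelling

We recall the labelling used in [M1], which follows [K2] and [Sh, §3].

Write $\lambda=\mu\nu$, with $\mu$ unitary and $\nu(x)=q^{-\langle\xi,x\rangle}$ for some $\xi\in(X^*(T)\otimes\mathbb R)^\sigma$. After conjugating by $W$, assume that $\xi$ is dominant. Let $P=MN$ be the standard parabolic subgroup for which the coroots of $M$ are those orthogonal to $\xi$. Then $\nu$ extends uniquely to a positive unramified character of $M(k)$.

The pairs $(G,\lambda)$ and $(M,\mu)$ have the same component group. To see this, take $s=s_\mu q^{-\xi}$ with $s_\mu$ in the maximal compact subgroup of $\hat T$. By uniqueness of the decomposition of $s\sigma$ into commuting elliptic and hyperbolic parts, $S$ centralizes $q^{-\xi}$. The centralizer of $q^{-\xi}$ is $\hat M$, so $S=Z_{\hat M}(s_\mu\sigma)$. Finally, $S^\circ Z(\hat M)^\sigma=S^\circ\hat Z^\sigma$ by (2).

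Let $I_M(\chi)$ be the normalized principal series of $M(k)$ attached to an unramified character $\chi$. Let $w$ be in the relative Weyl group of $M$, with representative $\dot w\in M(k)$. The standard intertwining operator $I_M(\chi)\to I_M(w\chi)$ is the meromorphic continuation of
$$J_w(\chi)f(m)=\int_{U_w(k)}f(\dot w^{-1}um)\,du,\qquad U_w=U\cap \dot w\,\bar U\dot w^{-1},$$
where a bar denotes the opposite unipotent group.

Let $R\subset W_\lambda$ be the Knapp–Stein R-group of $(M,\mu)$. The labelling is defined by the following three facts.

* **(L1)** The map $r\mapsto[r]$ is an isomorphism $R\to R_\varphi$ [K2, Proposition 2.6].
* **(L2)** Multiplying $J_r(\chi)$ by a suitable meromorphic scalar function and evaluating at $\chi=\mu$ gives operators $A_r$ such that $r\mapsto A_r$ induces an algebra isomorphism $\mathbb C[R]\to\operatorname{End}_{M(k)}I_M(\mu)$ [K2, Theorem 2.4].
* **(L3)** If $\tau$ is irreducible and tempered, $\operatorname{Ind}_P^G(\tau\otimes\nu)$ has a unique irreducible quotient, and this quotient determines $\tau$ [BW, XI.2].

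Fix *any* normalization as in (L2), and identify $R$ with $R_\varphi$. Lemma 1 below shows that this group is abelian. By (L2), $I_M(\mu)$ is then the direct sum of the pairwise inequivalent irreducible representations
$$\tau_\rho=\{f: A_rf=\rho(r)f\text{ for all }r\in R\},\qquad \rho\in\hat R_\varphi .$$
By definition, $\pi_\rho$ is the irreducible quotient of $\operatorname{Ind}_P^G(\tau_\rho\otimes\nu)$.

Facts (L1)–(L3) are needed to state the theorem, here as in [M1]. They say nothing about hyperspecial subgroups or the adjoint group.

### 2.4. The theorem

**Theorem.** *Let $G$ and $\lambda$ be as above.*

**(a)** *The group $R_\varphi$ is abelian, and*
$$\zeta(y)([w])=\lambda(w^{-1}y-y)\qquad(y\in\Lambda_{\rm ad},\ w\in W_\lambda)$$
*defines a canonical surjective homomorphism $\zeta:\hat\Omega\to\hat R_\varphi$.*

**(b)** *For $t\in T_{\rm ad}(k)$ and $\rho\in\hat R_\varphi$,*
$$\pi_\rho\circ\operatorname{Ad}(t)^{-1}\cong\pi_{\rho\,\zeta(\operatorname{val}t)} .$$

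**(c)** *For $\omega\in\hat\Omega$, $\rho\in\hat R_\varphi$ and every hyperspecial subgroup $K$,*
$$\pi_{\rho\,\zeta(\omega)}^{\,\omega\cdot[K]}\neq0\iff\pi_\rho^{[K]}\neq0 .$$

Parts (a) and (c) give [M1, Theorem 1], with characters written multiplicatively.

## 3. The proof

For $y\in\Lambda_{\rm ad}$ and $w\in W_\lambda$, put
$$e(y,w)=\lambda(w^{-1}y-y).$$
We use Steinberg's theorem [St, Theorem 8.1]: *the fixed group of a semisimple automorphism of a simply connected semisimple group is connected.*

**Lemma 1.** *The function $e$ defines a bimultiplicative pairing $\hat\Omega\times W_\lambda\to\mathbb C^\times$. Moreover, $e(\cdot,w)=1$ if and only if $[w]=1$.*

*Proof.* Clearly $e$ is multiplicative in $y$. If $y$ is the image of $x\in\Lambda$, then $e(y,w)=\lambda(w^{-1}x)/\lambda(x)=1$. So $e$ descends to $\hat\Omega$. For $v,w\in W_\lambda$, the elements $v^{-1}y$ and $y$ have the same class in $\hat\Omega$, and therefore
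$$e(y,vw)=e(v^{-1}y,w)\,e(y,v)=e(y,w)\,e(y,v).$$

Let $\hat G_{\rm sc}$ be the simply connected cover of the derived group of $\hat G$. It is the dual group of $G_{\rm ad}$. Choose $\tilde s\in\hat T_{\rm sc}$ with the same image as $s$ in $\hat T/\hat Z$. It defines a character $\tilde\lambda$ of $\Lambda_{\rm ad}$. Since $Q=X^*(\hat T/\hat Z)$, the characters $\tilde\lambda$ and $\lambda$ agree on $Q^\sigma$. Thus
$$e(\cdot,w)=w\tilde\lambda/\tilde\lambda .$$
By (1), applied to $G_{\rm ad}$, this character is trivial if and only if $w$ has a representative in $\tilde S=Z_{\hat G_{\rm sc}}(\tilde s\sigma)$.

The automorphism $\operatorname{Ad}(\tilde s)\circ\sigma$ is semisimple, since a power of it is conjugation by an element of $\hat T_{\rm sc}$. By Steinberg's theorem, $\tilde S$ is connected. Comparing Lie algebras shows that $S^\circ$ is the product of $(\hat Z^\sigma)^\circ$ and the image of $\tilde S$. So $w$ has a representative in $\tilde S$ if and only if it has one in $S^\circ$, that is, if and only if $[w]=1$. ∎

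**Proof of (a).** The map $W_\lambda\to R_\varphi$ is onto by (L1). By Lemma 1, $[w]\mapsto e(\cdot,w)$ is a well-defined injective homomorphism
$$R_\varphi\hookrightarrow\operatorname{Hom}(\hat\Omega,\mathbb C^\times).$$
Hence $R_\varphi$ is abelian, and the dual homomorphism $\zeta$ is surjective.

The formula for $\zeta$ involves no choices. It is also compatible with conjugating $\lambda$: replacing $(\lambda,w)$ by $(v\lambda,vwv^{-1})$, for $v\in W$, replaces $e(y,w)$ by $e(v^{-1}y,w)=e(y,w)$. ∎

Now fix $t\in T_{\rm ad}(k)$, and put $y=\operatorname{val}t$ and $a=\operatorname{Ad}(t)$. The $k$-automorphism $a$ of $G$ fixes $T$ pointwise and preserves every root subgroup. Therefore
$$Cf=f\circ a^{-1}$$
is a linear automorphism of each space $I_M(\chi)$. For the action of $M(k)$ by right translation, it satisfies
$$C(m\cdot f)=a(m)\cdot Cf. \tag{3}$$

**Lemma 2.** *For $r\in R$, we have $A_rC=e(y,r)\,CA_r$ on $I_M(\mu)$.*

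*Proof.* The homomorphism $T\to T$, $z\mapsto z^{-1}\,r^{-1}(z)$, kills the centre of $G$, so it factors through $T_{\rm ad}$. Let $h\in T(k)$ be the image of $t$. Then
$$a^{-1}(\dot r^{-1})=h\,\dot r^{-1},\qquad \operatorname{val}h=r^{-1}y-y .$$
For $\chi$ in the domain of convergence, the substitution $u\mapsto a(u)$ gives
$$\begin{aligned}
(J_r(\chi)Cf)(m)&=\int_{U_r(k)}f\big(h\,\dot r^{-1}\,a^{-1}(u)\,a^{-1}(m)\big)\,du\\
&=\kappa\,\chi(h)\,(CJ_r(\chi)f)(m).
\end{aligned}$$
Here $\kappa>0$ is the product of $\delta_{B\cap M}^{1/2}(h)$ and the Jacobian of the substitution. It does not depend on $\chi$.

The operator $C$ preserves holomorphic families of sections, so this identity continues meromorphically. Multiply it by the normalizing factor and put $\chi=\mu$. We obtain
$$C^{-1}A_rC=\kappa\,\mu(h)\,A_r .$$
Since $A_r$ has finite order, $\kappa\mu(h)$ is a root of unity. Since $\mu$ is unitary, $\kappa=1$.

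Finally, $\lambda(h)=e(y,r)$ is a root of unity by Lemma 1. Hence $\mu(h)=\lambda(h)/|\lambda(h)|=e(y,r)$. ∎

**Proof of (b).** By Lemma 2, $C$ maps the eigenspace $\tau_\rho$ onto $\tau_{\rho\zeta(y)}$. By (3), it is an isomorphism
$$\tau_\rho\circ a^{-1}\cong\tau_{\rho\zeta(y)} .$$
The automorphism $a$ preserves $M$, $N$, $\nu$ and $\delta_P$. So $F\mapsto C\circ F\circ a^{-1}$ is an isomorphism
$$\operatorname{Ind}_P^G(\tau_\rho\otimes\nu)\circ a^{-1}\cong\operatorname{Ind}_P^G(\tau_{\rho\zeta(y)}\otimes\nu).$$
Taking the unique irreducible quotient of each side gives (b). ∎

**Proof of (c).** Choose $t$ so that $\operatorname{val}t$ represents $\omega$. The $a(K)$-fixed vectors of $\pi_\rho\circ a^{-1}$ are exactly the $K$-fixed vectors of $\pi_\rho$. Since $[a(K)]=\omega\cdot[K]$, part (c) follows from (b). ∎

This completes the proof of the theorem.

## 4. Complements

### 4.1. The packet consists of the spherical subquotients

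We have not assumed that any $\pi_\rho$ is spherical. We now deduce that all of them are, and recover Corollaries 2 and 3 of [M1].

For hyperspecial $K$, the Iwasawa decomposition shows that $(\operatorname{Ind}_B^G\lambda)^K$ is a line, spanned by a vector $f_K$ with $f_K(1)=1$. Let $\pi(K,\lambda)$ be the unique irreducible subquotient of $\operatorname{Ind}_B^G\lambda$ with a nonzero $K$-fixed vector.

**Corollary.** *For each hyperspecial $K$ there is exactly one $\rho_K\in\hat R_\varphi$ with $\pi_{\rho_K}^K\ne0$, and*
$$\pi(\omega\cdot K,\lambda)\cong\pi_{\rho_K\zeta(\omega)}\qquad(\omega\in\hat\Omega).$$
*Consequently, the $\pi_\rho$ are exactly the irreducible subquotients of $\operatorname{Ind}_B^G\lambda$ that are spherical for some hyperspecial subgroup. Also,*
$$\pi(\omega_1\cdot K,\lambda)\cong\pi(\omega_2\cdot K,\lambda)\iff\zeta(\omega_1)=\zeta(\omega_2).$$

*Proof.* Induction in stages gives
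$$\operatorname{Ind}_B^G\lambda=\bigoplus_\rho\operatorname{Ind}_P^G(\tau_\rho\otimes\nu).$$
So at most one $\pi_\rho$ is $K$-spherical. By the construction of Langlands quotients [BW, XI.2], $\bigoplus_\rho\pi_\rho$ is the image of the convergent intertwining integral
$$Jf(g)=\int_{\bar N(k)}f(\bar ng)\,d\bar n .$$
For existence of $\rho_K$, it therefore suffices to show that $Jf_K\neq0$.

Conjugate $K$ so that its hyperspecial point lies in the apartment of $T$. The Gindikin–Karpelevich formula [C, Theorem 3.1] expresses $Jf_K(1)$, up to a positive constant, as a product over the indivisible relative roots $\alpha$ in $N$. According as the rank-one group is of type $\mathrm{SL}_2$ or $\mathrm{SU}_3$, the factor is
$$\frac{1-q_\alpha^{-1}z_\alpha}{1-z_\alpha}\qquad\text{or}\qquad\frac{(1-q_\alpha^{-2}z_\alpha)(1+q_\alpha^{-1}z_\alpha)}{1-z_\alpha^2}.$$
Here $q_\alpha$ is a positive power of $q$, and $z_\alpha$ is the value of $\lambda$ on a positive multiple of $\alpha^\vee$. Since $\langle\xi,\alpha^\vee\rangle>0$, we have $|z_\alpha|<1$, so no factor vanishes. Thus $\rho_K$ exists.

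The remaining assertions follow from (c), the surjectivity of $\zeta$, and the pairwise inequivalence of the $\pi_\rho$. ∎

### 4.2. Agreement with Mishra's map

Suppose first that $G$ is semisimple and simply connected, and that $\lambda=\exp(2\pi i\langle x_\lambda,\cdot\rangle)$ is unitary. In [M1], an element $r\in R$ is lifted to the affine transformation that fixes $x_\lambda$ and has linear part $r$. Its translation part $x_\lambda-rx_\lambda$ is then paired with $y$. The resulting character value is
$$\exp\big(-2\pi i\langle x_\lambda-rx_\lambda,\,y\rangle\big)=\exp\big(2\pi i\langle x_\lambda,\,r^{-1}y-y\rangle\big)=e(y,r).$$

In general, [M1] obtains the map by passing to $M$ and to the simply connected cover of its derived group. Neither step changes $\lambda(r^{-1}y-y)$, because $r^{-1}y-y$ lies in the coroot lattice of $M$. So the two maps $\zeta$ agree.

The case-by-case calculations of [M1] thus evaluate $y-r^{-1}y$. For example, in type $B_n$ take $y=\epsilon_1$ and $r(y_1,\dots,y_n)=(-y_n,\dots,-y_1)$. Then $y-r^{-1}y=\epsilon_1+\epsilon_n$. Pairing with $x_\lambda=(b_1,\dots,b_n)$ gives the exponent $b_1+b_n$ found there.
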